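# On the topological stable rank of integral extensions of Banach algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*Let $A\subseteq B$ be commutative Banach algebras such that every element of $B$ is a root of a monic polynomial of degree $n$ over $A$. We prove that $\operatorname{tsr}B\le\operatorname{tsr}A\le n\operatorname{tsr}B$, and that every pair of ranks allowed by these inequalities occurs. In particular, the converse of the Dawson-Feinstein theorem on dense invertible groups is false.* [MSC: 46J10, 46J05]

## Introduction

This paper determines how far the topological stable rank of a Banach algebra can change under an integral extension of given degree. All algebras are complex, commutative and unital.

The topological stable rank, $\operatorname{tsr}A$, is due to Rieffel ([8]). It equals $1$ exactly when the invertible group, $G(A)$, is dense in $A$. Dawson and Feinstein proved in [4] that this property passes from a Banach algebra to its integral extensions. They asked whether the converse holds for Arens-Hoffman extensions. They also asked whether a fullness hypothesis, which they used for incomplete algebras, could be dropped.

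Tsai and Wong ([10]) studied whether $\operatorname{tsr}A=\operatorname{tsr}B$ for an integral extension $A\subseteq B$ of regular Banach algebras. When $A$ is a $C^*$-algebra they obtained $\operatorname{tsr}A\le\operatorname{tsr}B$, with equality for separable extensions. Nagisa, Osaka and Tomita ([7]) treated inclusions of finite Watatani index, without assuming commutativity. For a quasi-basis of size $n$ they proved $\operatorname{tsr}B\le\operatorname{tsr}A+n-1$ and, under further hypotheses, $\operatorname{tsr}A\le n\operatorname{tsr}B+n^2-n+1$.

Our main result has three parts.

- An integral extension $B$ of a Banach algebra $A$ always satisfies $\operatorname{tsr}B\le\operatorname{tsr}A$ (Corollary 2.2).
- If $B$ is complete and each of its elements satisfies a monic equation of degree $n$ over $A$, then
$$\operatorname{tsr}B\le\operatorname{tsr}A\le n\operatorname{tsr}B$$
(Theorem 2.3). Here $B$ need not be finitely generated over $A$.
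- There is no other restriction. Whenever $m\le k\le nm$, some uniform algebra of rank $k$ acquires rank $m$ on adjoining an $n$th root of an invertible element (Theorem 3.5).

In particular there is a compact set $K\subseteq\mathbb C^2$ such that $R(K)$ does not have dense invertible group, although its extension by one square root does. This answers the question about the converse in [4]. We also show that fullness cannot be dropped (Example 1.3), and that the ranks agree when $A$ is regular and either $A$ is separable or $B$ is finitely generated over $A$ (Theorem 2.4).

The combination of formal derivatives with the inverse function theorem in Theorem 2.1 comes from [4]. The idea of discarding a dense sequence of varieties while retaining an obstruction goes back to Stolzenberg ([9]), and was applied to dense invertible groups by Dales and Feinstein ([3]). The affine bundles in Lemma 3.4 are a form of Jouanolou's device ([6]).

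## 1. Notation and a Preliminary Example

An *extension* of a normed algebra $A$ is a normed algebra containing $A$ isometrically as a unital subalgebra. We write $\widetilde A$ for the completion of $A$, and $\Omega(A)$ for the maximal ideal space of a Banach algebra $A$.

DEFINITION 1.1. Let $U_m(A)$ be the set of $m$-tuples whose entries generate the unit ideal of $A$. Then $\operatorname{tsr}A$ is the least $m\ge1$ for which $U_m(A)$ is dense in $A^m$, or $\infty$ if there is none.

If $U_m(A)$ is dense then so is $U_{m+1}(A)$, and if $A$ is complete then $U_m(A)$ is open. The rank of a finite direct product is the largest of the ranks of its factors. We shall use the fact that $\operatorname{tsr}C([0,1]^{2m-2})=m$ ([8], Proposition 1.7).

DEFINITION 1.2. An extension $B$ of $A$ is *integral* if every element of $B$ is a root of a monic polynomial over $A$. It has *degree at most $n$* if these polynomials can all be taken to have degree $n$.

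If $B$ is integral over $A$, then every maximal ideal of $A$ lies in a proper ideal of $B$ ([2], Theorem 5.10). Hence
$$U_m(A)=A^m\cap U_m(B).\tag{1}$$

For a monic $\alpha(x)\in A[x]$ of degree $n$, the *Arens-Hoffman extension* ([1]) is $A_\alpha=A[x]/(\alpha(x))$. It is a free $A$-module on $1,\bar x,\dots,\bar x^{n-1}$, normed by $\|\sum b_j\bar x^j\|=\sum\|b_j\|t^j$ for a sufficiently large $t$. It is complete if $A$ is, and it has degree at most $n$ by the Cayley-Hamilton theorem.

We say that $A$ is *full* in $\widetilde A$ if $G(A)=A\cap G(\widetilde A)$. In that case
$$U_m(A)=A^m\cap U_m(\widetilde A).\tag{2}$$
Indeed, if $\sum a_ib_i=1$ with $a_i\in A$ and $b_i\in\widetilde A$, then replacing the $b_i$ by nearby elements of $A$ gives a sum in $A\cap G(\widetilde A)$.

Without fullness, even a quadratic extension can destroy the denseness of the invertible group.

EXAMPLE 1.3. Choose non-zero complex numbers $\mu_1,\mu_2,\dots$ such that the $\mu_j^2$ avoid $[0,1]$ and are dense in $\mathbb C$, and the $1/\mu_j$ are linearly independent over $\mathbb Q$. This can be done inductively, since the last condition excludes only countably many values at each step.

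Let $A$ be the algebra of rational functions generated by $z$ and the functions $(z-\mu_j^2)^{-1}$, with the uniform norm on $[0,1]$. Moving the zeros of a numerator to nearby points $\mu_j^2$ shows that $G(A)$ is dense in $A$.

Let $\alpha(x)=x^2-z^3$. The map $u+v\bar x\mapsto r(t)=u(t^2)+t^3v(t^2)$ is a homomorphism on $A_\alpha$. Each such $r$ has $r'(0)=0$, and its finite poles are among the points $\pm\mu_j$. If $u+v\bar x$ is invertible, then $r$ is therefore a finite product
$$r(t)=\lambda\prod_j(1+t/\mu_j)^{k_j}(1-t/\mu_j)^{l_j}\qquad(\lambda\ne0,\ k_j,l_j\in\mathbb Z)$$
with $\sum_j(k_j-l_j)/\mu_j=0$. Thus $k_j=l_j$ for all $j$, so $r$ is even and $v=0$. Hence $G(A_\alpha)$ lies in the proper closed subspace $A$ of $A_\alpha$. $\square$

## 2. Integral Extensions

Both of our inequalities come from the next result. We apply it first to the smaller algebra and then to the larger one.

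THEOREM 2.1. Let $A$ be a Banach algebra with $\operatorname{tsr}A\le m$, and let $P_1,\dots,P_m$ be monic polynomials over $A$. Then
$$W=\{c\in A^m:(P_1(c_1),\dots,P_m(c_m))\in U_m(A)\}$$
is open and dense in $A^m$.

*Proof.* Openness is clear. We prove denseness by induction on $\sum_i\deg P_i$. If some $P_i$ has degree $0$, then $P_i=1$ and $W=A^m$.

Otherwise, let $W_i$ be the set obtained in place of $W$ when $P_i$ alone is replaced by the monic polynomial $P_i'/\deg P_i$. By the inductive hypothesis $W_1\cap\dots\cap W_m$ is dense. It is therefore enough to show that each point $c$ of this intersection lies in $\overline W$.

Choose $r_i,s_{ij}\in A$ with
$$r_iP_i'(c_i)+\sum_{j\ne i}s_{ij}P_j(c_j)=1\qquad(1\le i\le m).$$
Define a polynomial map $\Psi:A^m\to A^m$ by
$$\Psi_i(h)=P_i(c_i+r_ih_i)+h_i\sum_{j\ne i}s_{ij}P_j(c_j+r_jh_j).$$
Then $\Psi(h)=\Psi(0)+h+O(\|h\|^2)$ as $h\to0$. By the inverse function theorem, $\Psi$ is a local homeomorphism at $0$. Since $U_m(A)$ is dense, there are arbitrarily small $h$ with $\Psi(h)\in U_m(A)$.

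Every entry of $\Psi(h)$ belongs to the ideal generated by the elements $P_j(c_j+r_jh_j)$. For such $h$ we therefore have $(c_j+r_jh_j)_{j=1}^m\in W$. $\square$

COROLLARY 2.2. Let $A$ be a Banach algebra, or more generally a normed algebra which is full in its completion. Then $\operatorname{tsr}B\le\operatorname{tsr}A$ for every integral extension $B$ of $A$.

*Proof.* Suppose that $m=\operatorname{tsr}A$ is finite, so that $\operatorname{tsr}\widetilde A\le m$. Given $b\in B^m$, choose monic polynomials $P_i$ over $A$ with $P_i(b_i)=0$.

By Theorem 2.1 the corresponding set $W$ is open and dense in $\widetilde A^m$, so it contains arbitrarily small elements $c$ of $A^m$. For these, $(P_i(c_i))_i\in U_m(A)$ by (2). But $P_i(c_i)=P_i(c_i)-P_i(b_i)$ is a multiple of $b_i-c_i$ in $B$. Hence $b-c\in U_m(B)$. $\square$

For an Arens-Hoffman extension, the second inequality below can be obtained simply by taking coefficients. In general there is no basis to work with, and we use the powers of generic elements instead.

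THEOREM 2.3. Let the Banach algebra $B$ be an integral extension of the Banach algebra $A$.

(i) If the extension has degree at most $n$, then $\operatorname{tsr}B\le\operatorname{tsr}A\le n\operatorname{tsr}B$.

(ii) In any case, $\operatorname{tsr}A$ is finite if and only if $\operatorname{tsr}B$ is finite.

*Proof.* In view of Corollary 2.2, it remains to bound $\operatorname{tsr}A$ when $m=\operatorname{tsr}B$ is finite. Let $E_n$ be the set of $c\in B^m$ each of whose entries is a root of a monic polynomial of degree $n$ over $A$. In (i) we have $E_n=B^m$, and in general $\bigcup_nE_n=B^m$. By Baire's theorem it suffices to prove that $\operatorname{tsr}A\le nm$ whenever $E_n$ is not meagre.

Let $f=(f_{ij})\in A^{mn}$, where $1\le i\le m$ and $0\le j<n$. For $\nu\in\mathbb N$ put
$$Q_{\nu,i}(x)=x^n+\nu\sum_{j<n}f_{ij}x^j.$$
By Theorem 2.1, applied to $B$, each of the sets $\{c\in B^m:(Q_{\nu,i}(c_i))_i\in U_m(B)\}$ is open and dense. Some $c\in E_n$ therefore lies in all of them.

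Write $c_i^n=\sum_{j<n}a_{ij}c_i^j$ with $a=(a_{ij})\in A^{mn}$. Then
$$Q_{\nu,i}(c_i)=\nu\sum_{j<n}(f_{ij}+a_{ij}/\nu)\,c_i^j.$$
Consequently $f+a/\nu$ belongs to $U_{mn}(B)$, and so to $U_{mn}(A)$ by (1). Since $a$ does not depend on $\nu$, these tuples converge to $f$. $\square$

We turn to the setting of [10]. Recall that a Banach algebra $A$ is *regular* if each closed set $E\subseteq\Omega(A)$ is the hull of the ideal $I(E)$ of elements vanishing on it. Then $\Omega(A/I(E))=E$.

THEOREM 2.4. Let the Banach algebra $B$ be an integral extension of the regular Banach algebra $A$. Suppose that $A$ is separable, or that $B$ is finitely generated as an $A$-module. Then $\operatorname{tsr}A=\operatorname{tsr}B$.

*Proof.* By Corollary 2.2 we need only show that $\operatorname{tsr}A\le m$ when $m=\operatorname{tsr}B$ is finite. Suppose instead that a non-empty open set $V\subseteq A^m$ misses $U_m(A)$. All Gelfand transforms will be taken on $\Omega(B)$.

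By (1), $\hat f$ has a zero for every $f\in V$. By compactness and Zorn's lemma there is a minimal closed set $L\subseteq\Omega(B)$ in which each of these maps has a zero. Minimality gives the following.

(a) For each non-empty, relatively open $O\subseteq L$, the set of $f\in V$ such that $\hat f$ has no zero on $L\setminus O$ is non-empty and open.

We also claim:

(b) For each $b\in B$, every non-empty, relatively open $N\subseteq L$ contains another such set on which $\hat b=\hat a$ for some $a\in A$.

To prove (b), differentiate a monic polynomial for $b$ repeatedly. Since the process ends with a non-zero constant, it produces a polynomial $Q$ over $A$ such that $\widehat{Q(b)}=0$ on $N$ but $\widehat{Q'(b)}(\omega)\ne0$ for some $\omega\in N$. Let $q=(q_j)$ be the tuple of coefficients of $Q$. By the implicit function theorem, $\hat b=H\circ\hat q$ near $\omega$ in $N$, where $H$ is holomorphic on a polydisc of some radius $2\rho$ about $\hat q(\omega)$.

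Put
$$E=\{\phi\in\Omega(A):|\phi(q_j)-\hat q_j(\omega)|\le\rho\text{ for all }j\}.$$
By regularity, each $q_j-\hat q_j(\omega)$ has spectral radius at most $\rho$ in $A/I(E)$. The power series for $H(q)$ therefore converges in that quotient. Any lift $a\in A$ of its sum satisfies $\hat a=\hat b$ near $\omega$ in $N$. This proves (b).

Now define a countable set $F\subseteq V$ as follows. If $A$ is separable, let $F$ be dense in $V$. If $B$ is finitely generated, apply (b) to the generators in turn. This gives a non-empty, relatively open set on which every element of $B$ agrees with an element of $A$. Let $F$ consist of one tuple supplied by (a) for that set.

By Baire's theorem there is $c\in B^m$ such that $f+c/\nu\in U_m(B)$ for all $f\in F$ and $\nu\in\mathbb N$. In either case, by (a), (b) and the choice of $F$, there are a relatively open $O\subseteq L$, a tuple $a\in A^m$ and $f\in F$ such that $\hat c=\hat a$ on $O$ and $\hat f$ has no zero on $L\setminus O$.

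Then $\hat f+\hat a/\nu$ has no zero on $O$. For large $\nu$ it has none on the compact set $L\setminus O$ either, and $f+a/\nu\in V$. This contradicts the choice of $L$. $\square$

## 3. Extensions with Prescribed Ranks

We shall construct a uniform algebra containing an invertible function $z$ and a $d$-tuple $w$. The construction proceeds by stages. At each stage, every small perturbation of $w$ has a zero set on which the $n$th roots of $z$ are permuted transitively by continuation. If $d<nm$, such a set is not swallowed by the zeros of a generic $m$-tuple from the root extension. We can therefore remove those zeros and keep the obstruction at $w$.

Fix $d\ge1$, and let $|\cdot|$ denote the maximum norm. Our complex manifolds are second countable and of pure dimension, but need not be connected. Submanifolds need not be closed. Each manifold $D$ comes with holomorphic maps $z:D\to\mathbb C\setminus\{0\}$ and $w:D\to\mathbb C^d$.

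We use two standard facts about a proper analytic subset $V$ of a connected complex manifold $S$ ([5], Chapter I, Section C). Bounded holomorphic functions on $S\setminus V$ extend holomorphically to $S$, and $S\setminus V$ is connected and dense. It follows that every closed path in $S$ is homotopic to one in $S\setminus V$. To see this, divide the path into arcs lying in coordinate balls, move the division points off $V$, and rejoin them inside those balls while avoiding $V$.

DEFINITION 3.1. A *circuit* is a closed path in $D$ along which $z$ has winding number $1$ about $0$. For a holomorphic map $f:D\to\mathbb C^d$, let $Z(f)$ be the set of zeros of $f$ at which $df$ has rank $d$. This is a submanifold of codimension $d$, possibly empty. We call $D$ *admissible* if $Z(f)$ contains a circuit for every holomorphic $f$ with $|f-w|\le1$ on $D$.

EXAMPLE 3.2. The manifold
$$D_0=\{(z,u,w)\in\mathbb C^{2+d}:zu=1,\ |z|<2,\ |u|<2,\ |w|<4\}$$
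is admissible. Write $f=w-h(z,w)$ with $|h|\le1$. By Cauchy's estimate, the derivative of $h$ with respect to $w$ has norm at most $1/3$ where $|w|\le1$. So $h(z,\cdot)$ is a contraction of the closed unit polydisc, and its fixed point $\varphi(z)$ depends continuously on $z$. The derivative of $f$ with respect to $w$ is invertible at this point. The points $(z,1/z,\varphi(z))$ with $|z|=1$ thus form a circuit in $Z(f)$. $\square$

LEMMA 3.3. Let $\gamma:S^1\to Z(f)$ be a circuit. Suppose that holomorphic maps $f_\nu$ converge uniformly to $f$ on an open neighbourhood $N$ of $\gamma(S^1)$. Then $Z(f_\nu)$ contains a circuit for all large $\nu$.

*Proof.* Give $D$ a Riemannian metric. Let $L_t$ be the real-linear inverse of the restriction of $df_{\gamma(t)}$ to the orthogonal complement of its kernel. For small $v\in\mathbb C^d$, put $\theta_t(v)=\exp_{\gamma(t)}(L_tv)$. Then $f\circ\theta_t$ vanishes at $0$, and its derivative there is the identity.

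By compactness there is $\delta>0$ such that all the $\theta_t$ map $\{|v|\le\delta\}$ into one compact subset of $N$, and the real derivative of $v-f(\theta_t(v))$ has norm at most $1/4$ for $|v|\le\delta$.

The derivatives of $f_\nu$ converge to those of $f$ uniformly on compact subsets of $N$. So, for large $\nu$ and all $t$, the map $T_t(v)=v-f_\nu(\theta_t(v))$ has derivative of norm at most $1/2$ on $\{|v|\le\delta\}$, and $|T_t(0)|\le\delta/2$. It is therefore a contraction of this set, with a fixed point $v(t)$ depending continuously on $t\in S^1$.

The derivative of $f_\nu\circ\theta_t$ is invertible at $v(t)$, so the closed path $\theta_t(v(t))$ lies in $Z(f_\nu)$. It is homotopic to $\gamma$ through the paths $\theta_t(sv(t))$, $0\le s\le1$, and so is a circuit. $\square$

LEMMA 3.4. Let $D$ be admissible and let $g:D\to\mathbb C^l$ be holomorphic. Suppose that

$(*)$ $g$ does not vanish identically on any connected complex submanifold of codimension $d$ which contains a circuit.

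Then, for some $r\in\mathbb N$, the manifold
$$D(g,r)=\Big\{(p,y)\in D\times\mathbb C^l:\sum_iy_ig_i(p)=1,\ |y|<r\Big\}$$
is admissible, with $z$ and $w$ pulled back from $D$.

*Proof.* Put $V=g^{-1}(0)$ and $D'=\bigcup_rD(g,r)$. The projection $\pi:D'\to D\setminus V$ is a locally trivial holomorphic bundle with fibre $\mathbb C^{l-1}$, because we can solve for $y_i$ wherever $g_i\ne0$.

Suppose that the conclusion fails. For each $r$, choose a holomorphic $f_r$ on $D(g,r)$ such that $|f_r-w|\le1$ and $Z(f_r)$ contains no circuit. By Montel's theorem, a subsequence of $(f_r-w)$ converges locally uniformly on $D'$. The limit is bounded by $1$, so by Liouville's theorem it is constant on the fibres of $\pi$. It thus has the form $h\circ\pi$, where $h$ is holomorphic on $D\setminus V$ and $|h|\le1$.

Extend $h$ holomorphically across $V$, setting $h=0$ on any component of $D$ contained in $V$. The bound $|h|\le1$ persists. Put $f=w+h$. Since $D$ is admissible, some component $S$ of $Z(f)$ contains a circuit. By $(*)$, $S\cap V$ is a proper analytic subset of $S$, so there is a circuit in $S\setminus V$.

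Lift this circuit to $D'$ by the continuous section $y_i=\overline{g_i}/\sum_j|g_j|^2$. As $\pi$ is a submersion, the lift is a circuit in $Z(f\circ\pi)$. Lemma 3.3 now gives a circuit in $Z(f_r)$ for some $r$, a contradiction. $\square$

THEOREM 3.5. Let $m,n,k$ be positive integers with $m\le k\le nm$. There are a separable uniform algebra $A$ and an element $a\in G(A)$ such that, for $\alpha(x)=x^n-a$,
$$\operatorname{tsr}A=k\qquad\text{and}\qquad\operatorname{tsr}A_\alpha=m.$$

*Proof.* The algebra $C=C([0,1]^{2m-2})$ has rank $m$. So has its extension by $x^n-1$, which is a product of $n$ copies of $C$. This settles the case $k=m$.

For $k>m$ it suffices to arrange that $\operatorname{tsr}A=k$ and $\operatorname{tsr}A_\alpha\le m$, since we may then replace $A$ by $A\times C$ and $a$ by $(a,1)$. Set $d=k-1$.

*The construction.* Let $\mathcal P$ be the countable ring of polynomials over $\mathbb Q+i\mathbb Q$ in the variables $z,u,w_1,\dots,w_d,y_1,y_2,\dots$. Make a list in which each of the following occurs infinitely often:

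(I) every $k$-tuple of elements of $\mathcal P$;

(II) every array $(q_{ij})$ of elements of $\mathcal P$, where $1\le i\le m$ and $0\le j<n$.

We construct admissible manifolds $D_s$ and compact sets $X_s\supseteq D_s$, both lying in the space of the first $N_s$ variables. Take $D_0$ from Example 3.2, and define $X_0$ by the same formula with weak inequalities.

At step $s\ge1$, let $q$ be the $s$th item on the list. If it involves a variable beyond the first $N_{s-1}$, replace all its entries by $0$. Regard $q$ as a map from $D_{s-1}$ to $\mathbb C^k$ or to $\mathbb C^{mn}$. By Sard's theorem it has a regular value $\lambda$ with $|\lambda|<1/s$. Put $\tilde q=q-\lambda$. Its zero set in $D_{s-1}$ is empty or is a submanifold of codimension $k$ or $mn$. Both numbers exceed $d$, so

$(\dagger)$ $\tilde q$ does not vanish identically on any non-empty submanifold of $D_{s-1}$ of codimension $d$.

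In case (I), put $g=\tilde q$. Then $(*)$ holds by $(\dagger)$.

In case (II), put $\beta_i(x)=\sum_{j<n}\tilde q_{ij}x^j$. Let $M$ be the $n\times mn$ matrix whose columns are the coefficient vectors of the polynomials $x^j\beta_i(x)$ $(1\le i\le m,\ 0\le j<n)$, reduced modulo $x^n-z$. Let $g$ be the tuple of all $n\times n$ minors of $M$. At a point $p$, the columns of $M(p)$ span the ideal generated by the $\beta_i(p,x)$ in $\mathbb C[x]/(x^n-z(p))$. Hence $g(p)=0$ exactly when the $\beta_i(p,x)$ have a common root $\zeta$ with $\zeta^n=z(p)$.

We check $(*)$ in this case. Suppose that $g$ vanishes on a connected submanifold $S$ of codimension $d$ which contains a circuit. The unramified covering
$$S'=\{(p,\zeta)\in S\times\mathbb C:\zeta^n=z(p)\}$$
of $S$ is connected, because continuation along the circuit permutes its $n$ sheets cyclically. The common zero set of the functions $\beta_i(p,\zeta)$ on $S'$ projects onto $S$, so it does not have measure zero. By the identity theorem it is the whole of $S'$. For each $p\in S$, every $\beta_i(p,x)$ therefore has $n$ distinct roots and degree less than $n$. Thus $\tilde q=0$ on $S$, contrary to $(\dagger)$.

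In both cases Lemma 3.4 gives an $r$ for which $D_s=D_{s-1}(g,r)$ is admissible. Here we use the next $l$ unused variables as the new coordinates $y'$, where $l$ is the length of $g$. Put
$$X_s=\Big\{(p,y')\in X_{s-1}\times\mathbb C^l:\sum_iy_i'g_i(p)=1,\ |y'|\le r\Big\}.$$

Let $X$ be the inverse limit of the $X_s$, that is, the set of sequences whose first $N_s$ terms lie in $X_s$ for every $s$. This is a non-empty, compact, metrisable space. Let $A$ be the uniform closure of the polynomials on $X$, and let $a=z$, which has inverse $u$.

*The upper bounds.* At every step the entries of $g$ generate the unit ideal of $A$, by the equation defining $X_s$. In case (I) this says that $\tilde q\in U_k(A)$.

In case (II), Cramer's rule shows that every entry of $g$ annihilates the cokernel of $M:A^{mn}\to A^n$. That cokernel is $A_\alpha/(\beta_1(\bar x),\dots,\beta_m(\bar x))$, which is therefore zero. So $(\beta_i(\bar x))_i\in U_m(A_\alpha)$.

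The elements of $\mathcal P$ are dense in $A$. Each item on the list is treated at arbitrarily late steps, and hence with arbitrarily small $\lambda$. It follows that $\operatorname{tsr}A\le k$ and $\operatorname{tsr}A_\alpha\le m$.

*The lower bound.* Suppose that $\operatorname{tsr}A\le d$. As $U_d(A)$ is open and dense, there is a $d$-tuple $f$ of polynomials such that $|f-w|<1$ and $f\ne0$ at every point of $X$. For all large $s$, $f$ is defined on $X_s$, and we may put
$$Y_s=\{p\in X_s:|f(p)-w(p)|\ge1\text{ or }f(p)=0\}.$$
These compact sets form an inverse system with empty limit, so one of them is empty. On the corresponding $D_s$, the map $f$ has no zeros and $|f-w|<1$. This contradicts admissibility. Hence $\operatorname{tsr}A=d+1=k$. $\square$

For $m=1$ the examples take a classical form. As usual, $R(K)$ is the uniform closure on $K$ of the rational functions whose denominators have no zeros on $K$.

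COROLLARY 3.6. For each $n\ge2$ there is a compact set $K_n\subseteq\mathbb C^n$ such that $\operatorname{tsr}R(K_n)=n$, while the extension of $R(K_n)$ by $x^n-z$ has dense invertible group. Here $z$ is the first coordinate, and it is invertible in $R(K_n)$.

*Proof.* Carry out the construction with $m=1$ and $k=n$, listing only the items of type (II). As before, $\operatorname{tsr}A_\alpha=1$ and $\operatorname{tsr}A\ge n$. Theorem 2.3 gives $\operatorname{tsr}A=n$.

Each matrix $M$ is now square, so each step adjoins the single coordinate $1/g$. By induction, every coordinate function on $X$ is a quotient of polynomials in $(z,w)$ whose denominator has no zeros on $X$. Thus $(z,w)$ identifies $X$ with a compact set $K_n\subseteq\mathbb C^n$, and $A\subseteq R(K_n)$.

Since $X$ is cut out of a product of closed discs by polynomial equations, every character of $A$ is evaluation at a point of $X$. A polynomial with no zeros on $K_n$ is therefore invertible in $A$, and $A=R(K_n)$. $\square$

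Thus the converse of Theorem 2.1 of [4] fails in every degree $n\ge2$, and by the largest amount that Theorem 2.3 permits.

## 4. Open Questions

**1.** Does Theorem 2.4 hold for all integral extensions of regular Banach algebras? Our proof uses separability or finite generation only to obtain the countable set $F$.

**2.** Suppose that $A$ is allowed to be non-commutative and that $\alpha(x)$ has central coefficients. Is it still true that $\operatorname{tsr}A_\alpha\le\operatorname{tsr}A$ for the left topological stable rank?
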